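\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\htau}{\hat\tau}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{A characterization of the UMD property for iterated $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(p_i)$ be a sequence in a compact subinterval of $(1,\infty)$. We show that the logarithm of the UMD constant of $L_{p_1}(L_{p_2}(\cdots L_{p_n}))$ is comparable, up to an additive constant, to an explicit quantity built from the dyadic level crossings of $(1/p_i)$. This gives a necessary and sufficient condition for the infinitely iterated space to be UMD, and solves a problem of Qiu. Finite quadratic variation of $(p_i)$ is necessary but not sufficient. Finite $\psi$-variation with $\psi(x)=x^2\log\log(1/x)$ is sufficient, and no gauge $o(\psi)$ is. For the iterated $L_p(L_q)$ spaces we find the exponential growth rate of the UMD constants, up to absolute factors, for all $1<p,q<\infty$.
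\end{abstract}
\maketitle

\section{Introduction}

For $1<s<\infty$, the $\mathrm{UMD}_s$ constant $C_s(X)$ of a Banach space $X$ is the least $C$ such that
$$\Big\|\sum_k\varepsilon_kdf_k\Big\|_{L_s(X)}\le C\Big\|\sum_kdf_k\Big\|_{L_s(X)}$$
for all finite $X$-valued martingales and all signs $\varepsilon_k$. The space is UMD when this constant is finite. We use freely the following facts (see \cite{HNVW}): dyadic martingales suffice; $C_s(X)$ and $C_2(X)$ agree up to factors depending on $s$; and $C_2$ is self-dual and log-convex along complex interpolation scales. Scalars are complex.

Super-reflexive spaces failing UMD are due to Pisier \cite{Pisier} and, among lattices, to Bourgain \cite{B1,B2}. Qiu \cite{Qiu} found a simpler lattice. With $\mu$ the uniform measure on two points, he put $X_0=\C$, $X_{n+1}=L_p(\mu;L_q(\mu;X_n))$, and proved that $c_1^n\le C_s(X_n)\le c_2^n$ with $c_1>1$ when $p\ne q$. He then asked for which sequences $(p_i)$ the spaces
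$$Z[(p_i)]=\varinjlim L_{p_1}L_{p_2}\cdots L_{p_n},\qquad X[(p_i)]=\varinjlim L_{p_n}\cdots L_{p_2}L_{p_1}$$
are UMD. Here $L_p=L_p(\mathbb T)$ and $L_pL_q$ means $L_p(L_q)$. He gave necessary conditions and announced partial results on sufficiency. His construction was used recently in \cite{vN}, but we know of no published progress on the question.

The purpose of this paper is to answer it. Let $a=(a_i)$ be a finite or infinite sequence in $(0,1)$, and let $\alpha$ be the piecewise linear function with $\alpha(i)=a_i$. For $k\ge1$, let $t_0$ be the first time at which $\alpha\in2^{-k}\Z$, and let $t_{j+1}$ be the first time after $t_j$ at which $|\alpha-\alpha(t_j)|=2^{-k}$. Let $\J_k$ be the family of the intervals $[t_j,t_{j+1}]$, the \emph{crossings of level $k$}. Define
$$\NN(a)=\inf_\omega\Big\{\|\omega\|+\sum_{k\ge1}4^{-k}\sum_{I\in\J_k}\exp\big(-4^k\omega(I)\big)\Big\},$$
where $\omega$ runs over the finite positive measures on the line. For $a_i=1/p_i$ bounded away from $0$ and $1$, we prove (Theorem \ref{main})
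$$c\,\NN(a_1,\dots,a_n)-C\le\log C_s(L_{p_1}\cdots L_{p_n})\le C\,\NN(a_1,\dots,a_n)+C.$$
Thus $Z[(p_i)]$ and $X[(p_i)]$ are UMD exactly when $\NN(a)<\infty$. Concrete forms of this criterion are given in \S\ref{final}. For Qiu's spaces we obtain (Theorem \ref{periodic}), with absolute constants $c,C>0$,
$$e^{cn\delta}\le C_s(X_n)\le C(p,q,s)\,e^{Cn\delta},\qquad \delta=\frac{(\frac1p-\frac1q)^2}{(\frac1p+\frac1q)(2-\frac1p-\frac1q)}.$$

The lower bound combines Qiu's multiplicativity theorem with a new test for Stein's inequality. The upper bound rests on a scalar inequality for conditional distribution functions, proved in \S\S\ref{reg}--\ref{scalar}. It is related to the martingale transforms of the summation operators studied in \cite{W,LvN}, where the bounds grow with the dimension. The passage from an entropy estimate on $H^1$ to the UMD property follows an idea of Kalton \cite{K}.

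We write $A\lesssim B$ when $A\le CB$ with $C$ absolute.

\section{Some elementary inequalities}

\begin{lem}\label{weak}
Let $(\ell_t)$ be a nonnegative supermartingale with finitely many jump times, constant between them, and let $g$ be Lipschitz on $I=[r,r']$. Then
$$\Prob\Big(\max_{t\in I}\Big|\int_r^t\ell\,dg\Big|>\lambda\Big)\lesssim\lambda^{-1}\osc_I(g)\,\E\ell_r.$$
\end{lem}
\begin{proof}
The integral equals $(g(t)-g(r))\ell_t-\sum_{r<l\le t}(g(l)-g(r))\Delta\ell_l$. Use the Doob decomposition of $\ell$ and the weak type maximal inequality for martingale transforms \cite{Bu}.
\end{proof}

The next lemma stops a martingale without overshoot.

\begin{lem}\label{stop}
Let $(Z_l)_{l\le n}$ be a nonnegative martingale for finite $\sigma$-algebras $\G_l$, with $Z_0\le\vartheta$ constant. After adjoining independent randomness, there are a stopping time $\sigma$ with $\Prob(\sigma<\infty)\le2Z_0/\vartheta$ and a finite filtration $(\G_l')$ with the following properties. It gives the same conditional expectations as $(\G_l)$ before $\sigma$, it does not grow after $\sigma$, and $\E[Z_n|\G'_l]\le2\vartheta$.
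\end{lem}
\begin{proof}
Work on an atom at time $l-1$ on which we have not stopped. Let $B=\{Z_l>\vartheta\}$, and let $w\le\vartheta$ be the conditional mean of $Z_l\one_B$. Stop if $B$ occurs or if an independent event of probability $w/\vartheta$ occurs, and merge all stopped outcomes into one atom. This atom has conditional probability in $[w/\vartheta,2w/\vartheta]$, and the conditional integral of $Z_l$ over it lies in $[w,2w]$. So the mean of $Z_l$ on it lies in $[\vartheta/2,2\vartheta]$. Optional stopping bounds $\Prob(\sigma<\infty)$.
\end{proof}

For $0<\eta\le1$, put $\varphi_\eta(u)=\eta^{-1}\log(1-\eta+\eta u)$, $u\in[0,1]$.

\begin{lem}\label{drift}
Let $(X_l,m_l)$ be a martingale with $X_l,m_l\ge0$, $X_l+m_l\le1$ and constant initial value. Put $\Psi_l=\int_{X_l}^{X_l+m_l}\varphi_\eta(u)\,du$. Then
$$\sum_l|\E\Psi_l-\E\Psi_{l-1}|\lesssim m_0\log(e/m_0).$$
\end{lem}
\begin{proof}
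The function $H(Y,m)=(Y+m)\log(Y+m)-Y\log Y-m\log m$ has Hessian $-(m\,dY-Y\,dm)^2/(Ym(Y+m))$, and $0\le H\lesssim m\log(e/m)$ for $Y\le2$. Put $c=(1-\eta)/\eta$ and $B=m\log m-H(X+\min(c,1),m)$. Since $0\le-B\lesssim m\log(e/m)$, it suffices to show that $CB\pm\Psi$ are convex.

If $c\le1$, this holds because $\eta\Psi=H(X+c,m)+m\log m$ up to a linear term. If $c>1$, then $\varphi_\eta'$ and $\varphi_\eta''$ are bounded. The Hessian of $\Psi$ is then $O(m\,dX^2+dm^2/m)$, and that of $B$ is $\gtrsim m\,dX^2+dm^2/m$.
\end{proof}

\begin{lem}\label{forget}
Let $\zeta$ be an indicator and $A,B$ discrete random variables. Suppose that the law of $B$ given $(A,\zeta)$ is always within total variation distance $\rho$ of a law depending only on $A$. Then $\E\big|\E[\zeta|A,B]-\E[\zeta|A]\big|\lesssim\rho$.
\end{lem}
\begin{proof}
The left side is $\sum_{a,b}|\Prob(\zeta=1,a,b)-\Prob(\zeta=1|a)\Prob(a,b)|$. Replacing the conditional law of $B$ by the comparison law changes this by $O(\rho)$ and makes it vanish.
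\end{proof}

Let $\E_k$ be the dyadic conditional expectations and $\MM f=\max_k|\E_kf|$. For a Banach lattice $E$ of functions on a finite set, let $D(E)$ be the norm of $\MM$ on $L_2(E)$. The following proof is the stopping argument of sparse domination, as in \cite{La}.

\begin{lem}\label{block}
For every Banach space $F$, $C_2(E(F))\lesssim D(E)D(E^*)C_2(F)$.
\end{lem}
\begin{proof}
Let $T$ be a dyadic transform by signs, and let $f,g$ take values in $F,F^*$. Put $u_k=\max_{j\le k}\E_j\|f\|$ and $v_k=\max_{j\le k}\E_j\|g\|$. Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first $k$ with $u_kv_k>2u_{\sigma_j}v_{\sigma_j}$. As the filtration is dyadic, $\|\E_kf\|\le4u_{\sigma_j}$ and $\|\E_kg\|\le4v_{\sigma_j}$ for $k\le\sigma_{j+1}$. Conditioning at $\sigma_j$, the differences with $\sigma_j<k\le\sigma_{j+1}$ contribute $\lesssim C_2(F)\E[u_{\sigma_j}v_{\sigma_j};\sigma_j<\infty]$ to $\E\langle Tf,g\rangle$. Summing in $j$,
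$$|\E\langle Tf,g\rangle|\lesssim C_2(F)\,\E\big[\MM(\|f\|)\,\MM(\|g\|)\big].$$
Apply this to each coordinate of $E$ and use duality.
\end{proof}

We turn to the crossings. Each member of $\J_k$ is a union of members of $\J_{k+1}$. An interval on which $\alpha$ oscillates by at least $3\cdot2^{-k}$ contains a member of $\J_k$. We write $k(I)$ for the level of a crossing $I$. Let $\varepsilon_0$ be a small absolute constant, to be fixed in Proposition \ref{lower}.

\begin{lem}\label{weights}
Let $a$ be finite and $k_0\ge1$. There is a non-atomic measure $\omega=\omega_{k_0}$, carried by the members of $\J_{k_0}$, such that the numbers $n_I=4^{k(I)}\omega(I)$ and $x_I=e^{-n_I}$, $k(I)\le k_0$, satisfy
\begin{equation}\label{pack}
\sum_{I\supseteq J}x_I=\varepsilon_0\qquad\text{for every }J\in\J_{k_0}.
\end{equation}
Moreover $\|\omega_{k_0}\|\le2\NN(a)/\varepsilon_0$ and $\NN(a)\le2\sup_{k_0}\|\omega_{k_0}\|$.
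\end{lem}
\begin{proof}
Minimize $\|\omega\|+\varepsilon_0^{-1}\sum_{k(I)\le k_0}4^{-k(I)}x_I$ over the masses $\omega(J)\ge0$, $J\in\J_{k_0}$. Differentiation gives $\le$ in \eqref{pack}. This forces $\omega(J)>0$, and hence equality.

Any measure provides a competitor with at most twice its mass, which proves the first estimate. Since $n_I\ge1$, we have $\sum4^{-k(I)}x_I\le\sum x_I\omega(I)=\varepsilon_0\|\omega\|$. A weak$^*$ limit of the $\omega_{k_0}$ gives the second estimate, because crossings are compact.
\end{proof}

\section{Regularity of integrated distribution functions}\label{reg}

In this section and the next, $f$ is a continuous piecewise linear function on $\R$, constant near $\pm\infty$. We put $o(x,h)=\osc_{[x-2h,x+2h]}f$ and assume that, for all $x,h$ and all intervals $I$,
\begin{equation}\label{test}
o(x,h)^2\lesssim h,\qquad\int_I\int_0^{|I|}\exp\Big(-\frac{144\,h}{o(x,h)^2}\Big)\frac{dh}h\,dx\lesssim|I|.
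\end{equation}

A \emph{model} consists of a random variable $\tau\in[0,1]$ and a right-continuous filtration $(\G_t)_{t\in\R}$ of finite $\sigma$-algebras, with finitely many jump times, such that the conditional laws $m_t$ of $\tau$ given $\G_t$ have no atoms. Put $u_t(z)=m_t[0,z]$. The variable $u_t(\tau)$ is uniform and independent of $\G_t$. Conditioning a model on an atom at a stopping time gives a model from that time on.

Let $g=\chi\circ f$, where $\chi$ is any $1$-Lipschitz function. For a function $\varphi$ on $[0,1]$, define the random function
$$V_I(z)=\int_I\varphi(u_t(z))\,dg(t).$$
Let $K$ be the least number $\ge1$ such that $\|V_I(\tau)\|_2\le K|I|^{1/2}$ for all models, all $g$ and $I$, and all $\varphi=\varphi_\eta$. It is finite because $f$ is Lipschitz and constant near $\pm\infty$. Our aim is to prove $K\lesssim1$.

Write $I_t=I\cap(-\infty,t]$, and let
$$\|V\|_{v(J)}=\sup_{z_0<z_1<\cdots\text{ in }J}\Big(\sum_i|V(z_{i+1})-V(z_i)|^4\Big)^{1/4}.$$
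The first lemma is a John--Nirenberg argument; compare \cite{Le}.

\begin{lem}\label{gauss}
Let $\varphi$ be bounded and monotone, and let $\|\cdot\|$ be the uniform norm or $\|\cdot\|_{v[0,1]}$. Suppose that $\Prob(\max_t\|V_{I_t}\|\ge B|I|^{1/2})\le1/100$ for all models and all $I$. Then, for integers $j\ge1$,
$$\Prob\big(\max_t\|V_{I_t}\|>2B(j|I|)^{1/2}\big)\le2^{-j}.$$
\end{lem}
\begin{proof}
Cross $I$ in steps. A step ends after time $|I|/j$, or earlier if the norm of the increment of $V$ reaches $B(|I|/j)^{1/2}$. Each step ends early with conditional probability at most $1/100$. So $2j$ steps cross $I$, except with probability $4^j100^{-j}$.
\end{proof}

For $\varphi=\varphi_\eta$, let $\htau=\tau$ with probability $\eta$ and $\htau=0$ otherwise, the choice being independent. The conditional distribution function of $\htau$ is $F_t=1-\eta+\eta u_t$, and $\varphi_\eta(u_t)=\eta^{-1}\log F_t$. Put
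$$Y=\max_t\sup_{z\ge\htau}|V_{I_t}(z)|.$$

\begin{prop}\label{regular}
For $\varphi=\varphi_\eta$ and $j\ge1$,
$$\big\|\max_t\|V_{I_t}\|_{v[\htau,1]}\big\|_4\lesssim K|I|^{1/2},\qquad\Prob\big(Y>Cj^2K|I|^{1/2}\big)\le2^{-j}.$$
\end{prop}
\begin{proof}
Let $K_4$ be the least constant such that $\big\|\|V_I\|_{v[\htau,1]}\big\|_4\le K_4|I|^{1/2}$ for all models and all $g,I,\eta$. It is finite, since $\varphi_\eta$ is monotone and $f$ is Lipschitz. By Kolmogorov's dyadic chaining, inserting $\max_t$ costs only an absolute factor. All the estimates below scale like $|I|^{1/2}$, so we write them for $|I|=1$. We may assume that the filtration is trivial at the left endpoint of $I$.

\emph{Step 1: variation inside small cells.} Fix an integer $R$ and $0<\delta<1/64$. Cut $I$ into $R$ equal blocks with left endpoints $t_b$. Let $V_b$ be the integral over block $b$, and put $v_b(J)=\|V_b\|_{v(J)}$ and $J^+=J\cap[\htau,1]$. Let $\theta$ be an independent uniform variable on $[0,1]$. The \emph{markers} of block $b$ are the points
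$$z_{b,i}=\min\{z:\log F_{t_b}(z)=-\eta\delta(i+\theta)\},$$
for those $i\ge0$ for which this level exceeds $\log(1-\eta)$. They divide $[0,1]$ into cells $J=[z,z']$ with $F_{t_b}(z)\ge e^{-\eta\delta}F_{t_b}(z')$, and $\sum_JF_{t_b}(z')\lesssim1/\delta$.

Fix such a cell, and condition on $\theta$, on $\G_{t_b}$ and on $\htau\le z'$. Then $\kappa_t=1-F_t(z)/F_t(z')$ is a martingale starting below $\eta\delta$. Apply Lemma \ref{stop} on block $b$ with $\vartheta=\eta\sqrt\delta$. Call $J$ \emph{heavy} if $\sigma<\infty$, and \emph{light} otherwise. It is heavy with conditional probability at most $2\sqrt\delta$.

Put $\eta'=4\vartheta\le1/2$. In the stopped filtration, take the conditional law of $\htau$ restricted to $(z,z']$, which has mass $\kappa_t\le\eta'/2$. To its left, add the mass $\eta'-\kappa_t$ spread uniformly over an extra interval. After normalization, this martingale of measures defines a model. When $J$ is light, $V_b|_J$ equals, up to a constant, $\eta'/\eta$ times the function $V$ of this model for $\varphi_{\eta'}$. There $\htau=0$ with probability at least $1/2$, independently of the filtration. So $v_b(J)^4\one_{\{J\text{ light}\}}$ has conditional mean $\lesssim\delta^2K_4^4$. Summing over the cells of block $b$,
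$$\E\sum_{J\text{ light}}v_b(J^+)^4\lesssim\delta K_4^4.$$
If $b<b'$, then $V_b$ is $\G_{t_{b'}}$-measurable. Summing now over the cells $J=[z,z']$ of block $b'$,
$$\E\sum_{J\text{ heavy}}v_b(J^+)^4\lesssim\sqrt\delta\,\E\sum_Jv_b(J)^4F_{t_{b'}}(z)\le\sqrt\delta\,\E\,v_b([\htau,1])^4\le\sqrt\delta K_4^4.$$

Let $Q$ run over the cells determined by all the markers together, and put $\Theta=(\sum_Q\|V_I\|_{v(Q^+)}^4)^{1/4}$. For each $Q$, split $V_I=\sum V_b$ into three parts: the blocks in which $Q$ lies in a light cell, the last block in which it lies in a heavy cell, and the earlier such blocks. The two displays control the first and third parts. The second is at most $(\sum_bv_b([\htau,1])^4)^{1/4}$ in $\ell_4$ norm. Hence
\begin{equation}\label{cells}
\|\Theta\|_4\lesssim(R^{-1/4}+R^2\delta^{1/8})K_4.
\end{equation}

\emph{Step 2: a bound in probability.} Since $V_I(1)=0$, we have $\sup_{z\ge\htau}|V_I(z)|\le\Theta+\max_{z_{b,i}\ge\htau}|V_I(z_{b,i})|$. At a marker of block $b$, write $V_I=V'+V''$, the integrals before and after $t_b$. Averaging in $\theta$ gives
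$$\E\sum_i\one_{\{\htau\le z_{b,i}\}}V'(z_{b,i})^2=\delta^{-1}\E V'(\tau)^2\le K^2/\delta.$$
Conditionally on $\htau\le z$, the process $\eta^{-1}\log(1/F_t(z))$ is a nonnegative supermartingale. So Lemma \ref{weak} gives
$$\sum_i\Prob(\htau\le z_{b,i},\,|V''(z_{b,i})|>\lambda)\lesssim\frac1\lambda\,\E\sum_ie^{-\eta\delta(i+\theta)}\delta(i+\theta)\lesssim\frac1{\lambda\delta}.$$
With \eqref{cells}, we get $\Prob(\sup_{z\ge\htau}|V_I|>\varepsilon K_4+C_\varepsilon K)\le\varepsilon$ for each $\varepsilon>0$.

Apply this to $I_t$ for $R'$ equally spaced times $t$. The largest increment between these times is $\lesssim R'^{-1/4}K_4$ in $L_4$. Thus, for each $\varepsilon>0$, there is $\Lambda=\varepsilon K_4+C_\varepsilon K\ge1$ such that, for all models and intervals,
\begin{equation}\label{prob}
\Prob(Y\ge\Lambda)\le1/200.
\end{equation}

\emph{Step 3: tails.} We claim that $\Prob(Y>Cj^2\Lambda)\le2^{-j}$, with $C$ absolute. If $\eta\le1/2$, this follows from \eqref{prob} and Lemma \ref{gauss}, because $\htau=0$ with probability at least $1/2$. If $1/2<\eta<1$, spreading the atom of $\htau$ over an extra interval reduces us to $\eta=1$.

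Let then $\eta=1$ and $\lambda\ge0$. Put $z_t=\sup\{z:\max_{r\le t}|V_{I_r}(z)|>\lambda\}$, with $\sup\emptyset=0$. This process is adapted and increasing, and $A=\{Y>\lambda\}=\{\tau<z_\infty\}$ almost surely. Conditioning on $A$ gives a model, whose objects we mark with a tilde. With $N_t=\Prob(A|\G_t)$, it satisfies $\tilde u_t(z)=u_t(z)/N_t$ for $z\le z_t$. So, once $|V_{I_t}(z)|$ has exceeded $\lambda$, the increments of $V(z)$ are those of $\tilde V(z)+\int\log N\,dg$. On $A$, therefore,
$$Y\le\lambda+2\tilde Y+2\max_t\Big|\int_{I_t}\log N\,dg\Big|.$$
Given $A$, the process $\log(1/N_t)$ is a nonnegative supermartingale. By \eqref{prob} and Lemma \ref{weak}, $p(\lambda)=\Prob(Y>\lambda)$ satisfies
$$p\big(\lambda+2\Lambda+C\log(1/p(\lambda))\big)\le p(\lambda)/2.$$
Iteration proves the claim.

\emph{Step 4.} Let $\nu$ be the number of cells $Q$ meeting $[\htau,1]$. Then $\|\nu\|_2\lesssim R/\delta$ and $\|V_I\|_{v[\htau,1]}\lesssim\Theta+\nu^{1/4}Y$. Fix $R$ and then $\delta$ so that, by \eqref{cells}, the first term contributes at most $K_4/2$. Step 3 gives $K_4\lesssim\|Y\|_8\lesssim\varepsilon K_4+C_\varepsilon K$, the supremum over models being understood. Taking $\varepsilon$ small, we get $K_4\lesssim K$ and $\Lambda\lesssim K$.
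\end{proof}

\section{The scalar inequality}\label{scalar}

Call $\varphi$ \emph{elementary of order $M$} if it has mean zero on $[0,1]$ and equals, up to a constant, either $\varphi_\eta$ with $\eta\le1/2$ (then $M=2$) or
$$\log(u+2/M)-\log(u+1/M),\qquad M=2^k,\ k\ge1.$$
Such a function satisfies $\|\varphi\|_2\lesssim M^{-1/2}$ and $\|\varphi'\|_\infty\lesssim M$. It is a bounded combination of a constant and at most two functions $\varphi_\eta$ with $1-\eta\ge1/(2M)$. Apply Proposition \ref{regular} on the event $\htau=0$, and then Lemma \ref{gauss}. We find that
$$\Xi=\max\big(\|V_I\|_\infty/\log^2M,\ \|V_I\|_{v[0,1]}/M\big)$$
satisfies
\begin{equation}\label{xi}
\Prob\big(\Xi>CK(j|I|)^{1/2}\big)\le2^{-j}.
\end{equation}

Fix a model and an elementary $\varphi$. Write $\phi_t=\varphi(u_t(\tau))$, and let $\Delta\phi_l$ be its jump at time $l$. Let $d\pi=dx\,dh/h$ on $(0,T]^2$.

\begin{lem}\label{packing}
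Let $N\ge M$ be an integer. For $x,h\in(0,T]$, let $P(x,h)$ be a $\G_x$-measurable partition of $[0,1]$ into at most $N$ intervals. Let $c=c_{x,h}$ be a non-random $h^{-1}$-Lipschitz function vanishing outside $(x+h,x+2h)$. Both are assumed measurable in $(x,h)$. Put $W=\sum_lc(l)\Delta\phi_l$ and
$$y=\sum_{J\in P}\ \sum_{x+h<l\le x+2h}\big|\E[\Delta\phi_l\one_{\{\tau\in J\}}|\G_x]\big|,\qquad y'=\sum_{J\in P}\big|\E[W\one_{\{\tau\in J\}}|\G_x]\big|.$$
Then $y'\le y\lesssim\log N$, and
$$\int\E y\,d\pi\lesssim T\log^3N,\qquad\int\E y'\,d\pi\lesssim TM^{-1/2}\log^2N.$$
\end{lem}
\begin{proof}
The pointwise bound follows from Lemma \ref{drift}.

\emph{Step 1: a random grid.} We use good intervals in the spirit of \cite{NTV}. Let $R=N^{14}$, $h_0\in(T/R,T]$ and $h_j=h_0R^{-j}$. Take the nested grids of intervals $I=(x,x+2h_j]$, $x\in x_0+2h_j\Z$, with $x_0$ uniform on $[0,2h_0]$. Call $I$ \emph{good} if $j=0$, or if $I$ is not among the first $\sqrt R$ children of its parent. Attach to $I$ the objects $P_I,y_I,y_I'$ belonging to $(x,h_j)$, taken trivial if $x\notin(0,T]$. The good intervals of each generation have density at least $1/2$. Averaging in $x_0$ and integrating $dh_0/h_0$, it suffices to prove, for a fixed grid,
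\begin{equation}\label{goal}
\sum_I|I|\,\E y_I\lesssim T\log^2N,\qquad\sum_I|I|\,\E y'_I\lesssim TM^{-1/2}\log N.
\end{equation}
From now on all grid intervals are good. Those with nontrivial $P_I$ lie in $[0,3T]$.

Let $\PP_I^-$ be the common refinement of the $P_A$, $A\supsetneq I$, and let $\PP_I=\PP_I^-\vee P_I$. For $t\in I$, write $\langle Z\rangle=\E[\sum_{l\in I,\,l>t}(\Delta Z_l)^2|\G_t]$. Let $J\in\PP_I^-$ have endpoints $z_\pm$ and be divided into the cells $J'\in\PP_I$. Put
$$e_J=\langle u(z_-)\rangle+\langle u(z_+)\rangle,\qquad d_J=m_t(J)^2-\sum_{J'}m_t(J')^2.$$
At the end of $I$ we have $\sum m(J')^2\le m(J)^2$, so $\sum\langle m(J')\rangle\le\langle m(J)\rangle+d_J$. Summing over the endpoints $z$ of the cells $J'$, we obtain
\begin{equation}\label{crude}
\sum_z\langle u(z)\rangle\lesssim N^2(e_J+d_J).
\end{equation}
For fixed $t$, telescoping gives $\sum_{I\ni t}\sum_Jd_J\le1$.

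\emph{Step 2: the old endpoints hardly move.} Let $q_I(l)=\E\sum_z(\Delta u_l(z))^2$, summed over the endpoints in $P_I$. Let $r_I$ be the left endpoint of $I$, and put
$$p_I=\sum_{l\in I}\sum_{A\supsetneq I}q_A(l),\qquad\mathcal Q=\sum_I\sum_{l\in I}(l-r_I)\,q_I(l).$$
Then $\E\sum_Je_J\le2p_I$, and $\mathcal Q$ is finite because there are finitely many jump times. If $l\in I\subsetneq A$, goodness gives $l-r_A\ge\sqrt R\,|I|$. Hence $\sum|I|p_I\lesssim R^{-1/2}\mathcal Q$. Sum \eqref{crude} over $J$, integrate over $t\in I$ and sum over $I$. This gives $\mathcal Q\lesssim N^2(R^{-1/2}\mathcal Q+T)$. We may assume $N$ large, since it can be increased by an absolute factor. Then $\mathcal Q\lesssim N^2T$, and
\begin{equation}\label{old}
\sum_I|I|\,p_I\lesssim N^{-5}T.
\end{equation}

\emph{Step 3: one cell.} Let $t$ lie in the first half of $I$. For an interval $J'$ put
$$\|J'\|=\sum_{l\in I,\,l>t}\big|\E[\Delta\phi_l\one_{\{\tau\in J'\}}|\G_t]\big|.$$
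Then $\E y_I\le\E\sum_{J'\in\PP_I}\|J'\|$. By Lemma \ref{drift}, and by Taylor's formula for a primitive of $\varphi$,
\begin{equation}\label{two}
\|J'\|\lesssim m_t(J')\log(e/m_t(J')),\qquad\|[0,z]\|\lesssim M\langle u(z)\rangle.
\end{equation}
Let $\vartheta=N^{-5}$ and $J\in\PP_I^-$. If $m_t(J)<\vartheta$, then \eqref{crude} and \eqref{two} give $\sum_{J'\subset J}\|J'\|\lesssim N^3(e_J+d_J)$.

If $m_t(J)\ge\vartheta$, select one cell $J'\subset J$ of largest $m_t$-mass and call the others \emph{minor}. Let $\mu_J$ be the total mass of the minor cells. By subtraction,
$$\sum_{J'\subset J}\|J'\|\le\|J\|+2\sum_{\text{minor}}\|J'\|,\qquad\|J\|\lesssim Me_J.$$
We claim that
\begin{equation}\label{minor}
\sum_{\text{minor}}\|J'\|\lesssim N^2e_J+\mu_J\log N.
\end{equation}
For $\mu_J\ge\vartheta$ this follows from \eqref{two} and concavity.

Otherwise apply Lemma \ref{stop} to the total mass of the minor cells. In the stopped filtration, the value of $u$ at an endpoint of a minor cell is $u(z_-)+Z$ or $u(z_+)-Z$. Here $Z$ is a martingale with values in $[0,2\vartheta]$ starting below $\mu_J$, so $\langle Z\rangle\le2\vartheta\mu_J$. By the second bound in \eqref{two}, the stopped evolution contributes $\lesssim MN(e_J+\vartheta\mu_J)$. On each stopped atom, the rest of the evolution is a martingale for which the minor cells have initial total mass at most $2\vartheta$. By Lemma \ref{drift} it contributes $\lesssim\vartheta\log N$. These atoms have total probability at most $2\mu_J/\vartheta$, which proves \eqref{minor}.

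\emph{Step 4: summation.} Average $t$ over the first half of $I$, multiply by $|I|$ and sum. The terms $e_J$ give $O(T/N^2)$ by \eqref{old}. For fixed $t$, the terms $d_J$ with $m_t(J)<\vartheta$ have sum at most $\vartheta$, by telescoping $\sum_Jm_t(J)\min(m_t(J),\vartheta)$. So they also give $O(T/N^2)$.

A minor cell has at most half the mass of the cell $J$ containing it, and $m_t(J)\ge\vartheta$. Hence, for fixed $t$, the point $\tau$ lies in a minor cell for at most $O(\log N)$ intervals $I\ni t$. Thus $\sum_{I\ni t}\sum_J\mu_J\lesssim\log N$, and the first part of \eqref{goal} follows.

For $y_I'$ we argue in the same way, but bound the contribution of the minor cells by $\E[|W|;\ \tau\text{ in a minor cell}]$. Since $W=-\int\phi\,dc$, we have $|W|\lesssim\phi^*(t)$, where $\phi^*$ is the Hardy--Littlewood maximal function in time of $|\phi|\one_{[0,3T]}$. The minor cells therefore contribute
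$$\lesssim\log N\int_0^{3T}\E\phi^*(t)\,dt\lesssim T\|\varphi\|_2\log N.\qedhere$$
\end{proof}

\begin{thm}\label{scalarthm}
Under \eqref{test} we have $K\lesssim1$. In particular, for every model and every interval $I$,
$$\Big\|\int_I\log u_t(\tau)\,df(t)\Big\|_2\lesssim|I|^{1/2}.$$
\end{thm}
\begin{proof}
It suffices to prove, for $\varphi$ elementary of order $M$, that
\begin{equation}\label{piece}
\E V_I(\tau)^2\lesssim KM^{-1/10}|I|.
\end{equation}
Indeed, $\log u=\log(1+u)-\sum_{k\ge1}\log\frac{u+2^{1-k}}{u+2^{-k}}$, and the case $1/2<\eta<1$ reduces to $\eta=1$ by spreading the atom of $\htau$. So \eqref{piece} gives $K\lesssim1+\sqrt K$.

Let $I=[0,T]$. Make $g$ constant on each side of $I$, and freeze the filtration after $T$. Expanding the square and integrating by parts in the later variable,
$$\tfrac12V_I(\tau)^2=\phi_T\int_I(g(T)-g(r))\phi_r\,dg(r)-\sum_l\Delta\phi_l\int_{r<l}(g(l)-g(r))\phi_r\,dg(r).$$
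Observe that on an interval containing $x$ on which $\osc g\le o$, the function $(g-g(x))^2/(2o)$ is again a $1$-Lipschitz function of $f$. So the first term has mean $O(\|\varphi\|_2KT)$, as required.

Let $\chi_0$ be the tent function on $[1,2]$. By scaling,
$$\iint\one_{\{x-h<r\le x\}}\,\chi_0\Big(\frac{l-x}h\Big)\frac{dx\,dh}{h^2}$$
is a positive constant for $r<l$. Insert this in the second term and write $g(l)-g(r)=(g(l)-g(x))+(g(x)-g(r))$. By the observation above, we are left with two integrals of the form
$$\int\E\Big[V(\tau)\sum_lc(l)\Delta\phi_l\Big]\frac{d\pi}h.$$
In both, $V=V_{[x-h,x]}$ for an admissible integrator, so $V$ is $\G_x$-measurable and satisfies \eqref{xi}. With $o=o(x,h)$, the coefficient $c(l)$ is $\chi_0((l-x)/h)$ times either $g(l)-g(x)$ or $o$.

Put $\varrho=1/\lceil M^{1/4}\rceil$. Let $o_\varrho$ be the largest oscillation of $f$ on a subinterval of $[x,x+2h]$ of length $\varrho h$, and let $\bar o=\max(o,\varrho^{-1/2}o_\varrho)$. Then $\bar o^2\lesssim h$. Also
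$$\exp\Big(-\frac{144\varrho h}{o_\varrho^2}\Big)\le\frac1{\varrho h}\int_x^{x+2h}\exp\Big(-\frac{144\varrho h}{o(x',\varrho h)^2}\Big)dx',$$
so \eqref{test} gives $\int\exp(-144h/\bar o^2)\,d\pi\lesssim MT$.

For $N\ge M$, take $j=\lceil C(h/\bar o^2)\log N\rceil$ with $C$ large. Then $\bar o\sqrt j\lesssim(h\log N)^{1/2}$ and $\int2^{-j}d\pi\lesssim T/N^2$. Split $\Xi$ at the level $CK\sqrt{jh}$ and use \eqref{xi}. For any random $w=w(x,h)$ with $0\le w\lesssim N$, we get
\begin{equation}\label{use}
\int\bar o\,\E[\Xi w]\frac{d\pi}h\lesssim K\sqrt{\log N}\Big(\int\E w\,d\pi+\frac TN\Big).
\end{equation}

By the definition of $\Xi$, there are $\G_x$-measurable step functions $V^{(n)}$, $n\ge0$, with at most $N_n=(2^nM^2)^4+1$ steps, such that
$$\|V-V^{(n)}\|_\infty\le2^{-n}\Xi/M,\qquad\|V^{(n)}\|_\infty\le\Xi\log^2M.$$
Apply Lemma \ref{packing} and \eqref{use} to the steps of $V^{(n)}-V^{(n-1)}$, with $w=y$ and $|c|\le o$. These differences contribute in total
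$$\lesssim KT\sum_{n\ge1}2^{-n}M^{-1}\log^4N_n.$$

For $V^{(0)}$, let $c^\flat$ be the piecewise linear interpolant of $c$ at spacing $\varrho h$. Then $|c-c^\flat|\lesssim\varrho^{1/2}\bar o$, so $c-c^\flat$ contributes $\lesssim KT\varrho^{1/2}\log^6M$, again with $w=y$. The function $c^\flat$ is $2o/(\varrho h)$-Lipschitz. Using $w=y'$, it contributes $\lesssim KT\varrho^{-1}M^{-1/2}\log^5M$. These three bounds prove \eqref{piece}.
\end{proof}

\section{UMD constants of iterated $L_p$ spaces}

For a finite sequence $a$, put $Z(a)=L_{1/a_1}\cdots L_{1/a_n}$. We call the $a_i$ the \emph{indices} of this space, and likewise when $\mathbb T$ is replaced by finite probability spaces.

For $b=(b_1,\dots,b_m)$ define
$$\nu(b)=\|b\|_\infty+\sup\E\Big|\sum_{i=1}^{m-1}(b_{i+1}-b_i)\log u_i(\tau)\Big|,$$
where the supremum is over all models.

\begin{prop}\label{small}
Let $a_0\in[\kappa,1-\kappa]$. Let $E$ be an iterated space over finite uniform probability spaces, with indices $a_0+b_i$. If $\nu(b)\le c(\kappa)$, then $D(E),D(E^*)\le C(\kappa)$.
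\end{prop}
\begin{proof}
Write $a_0+b_i=(1-\kappa)a'+\kappa(\frac12+b_i/\kappa)$. The vector-valued Doob inequality \cite[Theorem 3.2.7]{HNVW} bounds $\MM$ on $L_2(L_{1/a'})$. Interpolating the linearizations of $\MM$, we may assume $a_0=1/2$.

Fix $\Omega=\{\pm1\}^N$. For $|\theta|\le1$, let $Y_\theta=L_2(\Omega;E_\theta)$, where $E_\theta$ has indices $\frac12+\theta b_i$. Then $Y_\theta^*=Y_{-\theta}$. Let $D(\theta)$ be the larger of the norms of $\MM$ on $Y_{\pm\theta}$, so that $D(0)\le2$. We show that the upper left derivative of $\log D$ is $\lesssim\nu(b)D$. This gives $D(1)\le4$ when $\nu(b)$ is small.

By symmetry, suppose that $D=D(\theta)$ is attained on $Y_\theta$. Then $D=\langle Tf,g\rangle$ for nonnegative unit vectors $f\in Y_\theta$, $g\in Y_{-\theta}$ and a linearization $Tf=\sum_k\one_{A_k}\E_kf$. Here the $A_k$ partition the set of points $(w,x)$, with $w\in\Omega$ and $x=(x_1,\dots,x_m)$. Put $P=g\,Tf/D$ and $Q=f\,T^*g/D$. A subscript $i$ denotes averaging in $x_{i+1},\dots,x_m$.

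Since $T^*g/D$ is the norming functional of $f$, differentiating the iterated norm gives, with $b_0=b_{m+1}=0$,
$$\partial_\theta\log\|f\|_{Y_\theta}=-\sum_{i=1}^mb_i\,\E\Big[Q\log\frac{Q_i}{Q_{i-1}}\Big]=\sum_{i=0}^m(b_{i+1}-b_i)\,\E[Q_i\log Q_i].$$
The same holds for $Tf$ and $P$. So it is enough to prove
\begin{equation}\label{entropy}
\Big|\sum_{i=0}^m(b_{i+1}-b_i)\,\E[P_i\log P_i-Q_i\log Q_i]\Big|\lesssim\nu(b)D.
\end{equation}

Let $h=P-Q$ and $g^k=\one_{A_k}g$. Then
$$D\,\E_jh=\sum_{k<j}\big(\E_kf\cdot\E_jg^k-\E_jf\cdot\E_kg^k\big).$$
Hence $\E_0h=0$ and $D\,\MM h\le\MM f\,(\MM g+T^*g)$, so that $\E\MM h\le2D$. Apply the atomic decomposition of dyadic $H^1$ for each $x$. It gives $h=\sum_{k<N}h^k$ with $\E_kh^k=0$ and $|h^k|\le r^k$, where $r^k$ depends only on $x$ and the first $k$ signs, and $\E\sum r^k\lesssim D$.

Put $r^N=P+Q+1$ and $R=\sum_{k\le N}r^k$. Then $\E R\lesssim D$, and
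$$\E[P_i\log P_i-Q_i\log Q_i]=\E[h\log R_i]+\E\Big[P_i\log\frac{P_i}{R_i}\Big]-\E\Big[Q_i\log\frac{Q_i}{R_i}\Big].$$
By convexity, each of the last two expectations is increasing in $i$, and each lies in $[-\E R,0]$. They contribute $\lesssim\|b\|_\infty D$ to \eqref{entropy}.

For fixed $w$, choose $(k,x)$ with probability proportional to $r^k(w,x)$. Let $\xi$ be an independent uniform variable, $\tau=(k+\xi)/(N+1)$ and $\G_i=\sigma(x_1,\dots,x_i)$. This is a model, and
$$u_i(\tau)=\Big(\sum_{j<k}r_i^j+\xi r_i^k\Big)\Big/R_i.$$
The numerator depends only on the first $k$ signs of $w$, and $\E_kh^k=0$. Therefore $\E[h\log R_i]=-\sum_k\E[h^k\log u_i(\tau)]$. As $|h^k|\le r^k$, these terms contribute $\lesssim\nu(b)\E R$ to \eqref{entropy}.
\end{proof}

For the lower bound we recall Qiu's constant. If $E$ has a $1$-unconditional basis $(e_i)$, then $S(E)$ is the best constant in
$$\Big\|\sum_k\E[\theta_k|\mathcal A_k]\,e_{i_k}\Big\|_{L_1(E)}\le S\Big\|\sum_k\theta_ke_{i_k}\Big\|_{L_\infty(E)},$$
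for filtrations $(\mathcal A_k)$ and distinct $i_k$. By \cite[Proposition 3.4 and Theorem 3.5]{Qiu},
\begin{equation}\label{qiu}
S(E)\le C_s(E),\qquad S(E(F))\ge S(E)S(F).
\end{equation}
The first inequality comes from Bourgain's vector-valued Stein inequality.

\begin{prop}\label{lower}
Let $\omega$ be as in Lemma \ref{weights}, with $\varepsilon_0$ small enough. Let $B$ be a union of consecutive crossings $J_i=[t_i,t_{i+1}]\in\J_{k_0}$, $0\le i<m$, and put $\alpha_i=\alpha(t_i)$. If $\omega(B)$ exceeds an absolute constant $D_0$, then some iterated space $E$ over finite probability spaces, with indices $\alpha_0,\dots,\alpha_m$, satisfies $S(E)\ge2$.
\end{prop}
\begin{proof}
A \emph{window} is a crossing of level at most $k_0$ contained in $B$. Attach to each $J_i$ many \emph{bits} $\beta$, with weights $\theta_\beta>0$ such that $\sum\theta_\beta^2=\omega(J_i)$. We will let $\max\theta_\beta\to0$. We write $i(\beta)=i$, and $\beta\in I$ when $J_i\subseteq I$.

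\emph{Step 1: choice of pairs.} At each level, at most two crossings straddle an endpoint of $B$, and $x_I\omega(I)\le4^{-k(I)}$. By \eqref{pack}, the windows therefore satisfy $\sum x_I\omega(I)\ge\varepsilon_0\omega(B)/2$ if $D_0\ge2/\varepsilon_0$.

Let $I'$ be the first crossing of level $k(I)+1$ in $I$, with $I'=I$ at level $k_0$. If $\omega(I')<\omega(I)/8$, then $n_{I'}<n_I/2$, and so $x_I\omega(I)\lesssim\varepsilon_0^{1/3}x_{I'}\omega(I')$. Such windows are negligible, whence $\sum x_I\omega(I')\ge\varepsilon_0\omega(B)/20$.

Among the pairs $(I,\beta)$ with $\beta\in I'$, discard those for which some window $J\ni\beta$ has $|k(J)-k(I)|\le10n_I$ and $n_J<n_I/2$. For given $\beta$ and $J$, the windows $I$ so discarded satisfy
$$\sum x_I\le\sum_{d\in\Z}\min(x_J^2,e^{-|d|/10})\lesssim\varepsilon_0^{1/2}x_J.$$
The remaining pairs thus satisfy $\sum x_I\theta_\beta^2\ge\varepsilon_0\omega(B)/40$.

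A \emph{neighbour} of a remaining pair is a window $J\ni\beta$ such that either $J\subsetneq I$ and $\omega(J)>x_I^6\omega(I)$, or $J\supsetneq I$ and $k(J)>k(I)-4n_I$. We have $\sum1/n_J\le50$ over the neighbours. Indeed, those with $|k(J)-k(I)|\le10n_I$ give at most $40$, and the others have $n_J>4^{k(J)-k(I)}e^{-6n_I}$.

Activate the windows independently, $I$ with probability $1/(200n_I)$. Put $\bar x_I=n_Ix_I$ if $I$ is active, and $\bar x_I=0$ otherwise. Call a remaining pair \emph{used} if $I$ is active, no neighbour is active, and $\sum_{J\ni\beta,\,J\ne I}\bar x_J\le1/2$. Given that $I$ is active, this has probability at least $1/2$. We fix an outcome for which
\begin{equation}\label{used}
\sum_{\text{used}}\bar x_I\theta_\beta^2\ge\varepsilon_0\,\omega(B)/16000.
\end{equation}
For a used pair, put $\lambda_{I,\beta}=\pm2^{k(I)}\theta_\beta/10$, with the sign of the increment of $\alpha$ over $I$. For all other pairs put $\lambda_{I,\beta}=0$.

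\emph{Step 2: the test functions.} Take independent \emph{marks} $\eta_I\in\{0,1\}$ of mean $\bar x_I$, and independent uniform signs $\sigma_\beta$. The $i$-th variable of $E$ consists of the marks of the windows ending at $t_i$ and the signs $\sigma_\beta$ with $i(\beta)=i$. Write $x$ for the list of these variables.

Let $\Omega$ carry one independent sign for each bit $\beta$ and each value of the marks revealed up to step $i(\beta)$. Given $x$, let $\xi_\beta$ be $\sigma_\beta$ times the sign so selected. Let $\zeta_\beta$ be the indicator that no window containing $\beta$ is marked.

We give the signs of $\Omega$ positions in $(0,1)$, by following $x$ with a threshold that starts at $0$. Each new sign is placed above the current threshold and below all the earlier signs of this history that are still above the threshold. When a marked window ends, the threshold is raised, if necessary, to the highest position of its bits. Let $\tau(x)$ be the final threshold. The sign selected for $\beta$ lies above $\tau(x)$ exactly when $\zeta_\beta=1$. Let $T$ be the operator which, for each $x$, averages over all signs above $\tau(x)$. It is of the kind appearing in the definition of $S(E)$.

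Put $d_\beta=\sum_I\eta_I\lambda_{I,\beta}$ and $Q=\prod_\beta(1+d_\beta\xi_\beta)$. Let $Q_i$ be the average of $Q$ over the variables after the $i$-th, so that $Q_{-1}=1$. Put $f=\prod_i(Q_i/Q_{i-1})^{\alpha_i}$. At every point of $\Omega$ we have $\|f\|_E=\|Q/f\|_{E^*}=1$. Also $TQ=Q$, because $\zeta_\beta d_\beta=0$. Write $\E_Q$ for the expectation with density $Q$. Since $\cosh t\ge1+t^2/2$,
$$S(E)\ge\E_Q[Tf/f]=\E_Q[Tf\cdot T(1/f)]\ge1+\E_Q(\log f-T\log f)^2.$$
The function $h=\sum\theta_\beta\zeta_\beta\xi_\beta$ satisfies $Th=0$ and $\E_Qh^2\le\omega(B)$. Hence
\begin{equation}\label{var}
S(E)\ge1+(\E_Q[h\log f])^2/\omega(B).
\end{equation}

From now on expectations are taken under $Q$. The marks keep their law, and given the marks the $\xi_\beta$ are independent with means $d_\beta$. Fix $\beta$ and $i\ge i(\beta)$. Let $\OO_i$ consist of the marks and the variables $\xi_{\beta'}$, $\beta'\ne\beta$, revealed up to step $i$. Then $Q_i$ is a function of $\OO_i$ times $1+\xi_\beta\E[d_\beta|\OO_i]$. On $\{\zeta_\beta=1\}$, the sign $\xi_\beta$ is uniform and independent of $\OO_i$. So
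$$\E[\zeta_\beta\xi_\beta\log Q_i]=\E\big[\zeta_\beta\operatorname{artanh}\E[d_\beta|\OO_i]\big]=\sum_I\lambda_{I,\beta}\,y_{I,\beta}(i)+O_{k_0}(\theta_\beta^3),$$
where $y_{I,\beta}(i)=\E[\zeta_\beta\,\E[\eta_I|\OO_i]]$. The left side vanishes for $i<i(\beta)$. If $I$ ends at $t_q$, then $y_{I,\beta}(i)=0$ for $i\ge q$. Summation by parts gives
\begin{equation}\label{gain}
-\E[h\log f]=\sum_{\text{used}}\theta_\beta\lambda_{I,\beta}\sum_{i(\beta)\le i<q}(\alpha_{i+1}-\alpha_i)\,y_{I,\beta}(i)+o(1).
\end{equation}

\emph{Step 3: one used pair.} Write $k,n,x,\bar x,y$ for $k(I),n_I,x_I,\bar x_I,y_{I,\beta}$. Let $i(\beta)\le i<q$ and $P=\E[\eta_I|\OO_i]$. Given all the other marks, the likelihood ratio of the bits for $\eta_I=1$ against $\eta_I=0$ has second moment at most $\exp(2\sum_{\beta'}\lambda_{I,\beta'}^2)\le e^{n/50}$. By Jensen's inequality,
$$\E P^2\le2\bar x^2e^{n/50}\lesssim x^{1.9}.$$
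Now $y(i)$ is the mean of the product of the martingales $P$ and $\E[\zeta_\beta|\OO_i]$. By Cauchy--Schwarz, its total variation on $i(\beta)\le i<q$ is $\lesssim x^{0.95}$.

Write $\zeta_\beta=(1-\eta_I)\zeta'\zeta''$, where $\zeta'$ and $\zeta''$ refer to the smaller and to the larger windows containing $\beta$. As $\E[\eta_IP]=\E P^2$, we have $y(i)=\E[\zeta'\zeta''P]+O(x^{1.9})$.

Let $W$ be the largest window with $\beta\in W\subset I$ and $\omega(W)\le x^6\omega(I)$. If there is none, take $W=\emptyset$. All active windows involved in $\zeta'$ lie in $W$. The active windows strictly containing a nonempty $W$ have level at most $k$, so their marks change the law of the data inside $W$ by $\lesssim2^k\omega(W)^{1/2}\lesssim x^2$ in total variation. By Lemma \ref{forget}, we may replace $P$ by $P'=\E[\eta_I|\OO']$ with error $O(x^2)$, where $\OO'$ omits the data inside $W$. Then $\zeta'$ is independent of $(\zeta'',P')$.

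Next, $\E[\zeta''P']=\E[\eta_I\E[\zeta''|\OO']]$. The marks of the larger active windows change the law of the data inside $I$ by $\lesssim2^{k-4n}\omega(I)^{1/2}\lesssim x^2$. By Lemma \ref{forget} again, we may omit these data from $\OO'$. What remains is independent of $\eta_I$. Altogether,
$$y(i)=\gamma\bar x+O(x^{1.9}),\qquad\gamma=\E\zeta'\,\E\zeta''\ge1/2.$$

Choose $j$ with $x^{-1/2}\le2^j<2x^{-1/2}$. Let $\tilde\alpha_i$ be the value of $\alpha$ at the last crossing time of level $\min(k+j,k_0)$ not later than $t_i$. Then $|\alpha_i-\tilde\alpha_i|\le2^{-k-j}$. Every crossing of level $k'\le k_0$ has mass at least $4^{-k'}$, so the variation of $\tilde\alpha$ on $I$ is at most $2^{j-k}n$. Use the size of $y-\gamma\bar x$ against $\tilde\alpha$, and its variation against $\alpha-\tilde\alpha$. The inner sum in \eqref{gain} becomes
$$\gamma\bar x\,(\alpha_q-\alpha_{i(\beta)})+O(2^{-k}nx^{1.4}).$$
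Since $\beta\in I'$, the number $\alpha_q-\alpha_{i(\beta)}$ has the sign of $\lambda_{I,\beta}$ and modulus at least $2^{-k-1}$. As $x\le\varepsilon_0$, the error is at most half the main term when $\varepsilon_0$ is small.

With $\varepsilon_0$ now fixed, \eqref{used} and \eqref{gain} give $|\E[h\log f]|\gtrsim\omega(B)$ for small enough weights $\theta_\beta$. We conclude by \eqref{var}.
\end{proof}

\begin{thm}\label{main}
Let $0<\kappa<1/2$ and $1<s<\infty$. There are $c,C>0$, depending only on $\kappa$ and $s$, such that every finite sequence $a$ in $[\kappa,1-\kappa]$ satisfies
$$c\,\NN(a)-C\le\log C_s(Z(a))\le C\,\NN(a)+C.$$
The same holds with $Z(a_n,\dots,a_1)$ in place of $Z(a)$.
\end{thm}
\begin{proof}
Let $\omega=\omega_{k_0}$ be given by Lemma \ref{weights}.

\emph{Lower bound.} By \eqref{pack}, each $J\in\J_{k_0}$ has $\omega(J)\lesssim1$. So we can form at least $c\|\omega\|-1$ consecutive blocks of mass greater than $D_0$. Inserting a monotone run of indices between $a_i$ and $a_{i+1}$ does not change $C_s(Z(a))$. This follows from interpolation and $L_pL_p=L_p$; see \cite[Remark 5.7]{Qiu}. After such insertions, the iterate of the spaces given by Proposition \ref{lower} embeds isometrically. By \eqref{qiu}, $C_s(Z(a))\ge2^{c\|\omega\|-1}$. Take the supremum over $k_0$.

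\emph{Upper bound.} Give each $J\in\J_{k_0}$ the length $\omega(J)$. Let $f$ be linear on each of these intervals, with the same endpoint values as $\alpha$, and constant outside $[0,\|\omega\|]$. We check \eqref{test}. Each crossing $I$ now has length $\omega(I)\ge4^{-k(I)}$, and $f$ is $2^{k_0}$-Lipschitz.

If $o(x,h)<3\cdot2^{-k_0}$, then $h/o^2\gtrsim\max(4^{k_0}h,(4^{k_0}h)^{-1})$, which suffices for both conditions. Otherwise $3\cdot2^{-k}\le o<6\cdot2^{-k}$ for some $k\le k_0$, and $[x-2h,x+2h]$ contains some $I\in\J_k$. Then $4h\ge\omega(I)\ge4^{-k}$, so $o^2\lesssim h$. The pairs $(x,h)$ associated with a given $I$ contribute to the integral at most
$$\int_{\omega(I)/4}^\infty4\exp(-4^{k+1}h)\,dh=4^{-k}x_I\le\omega(I)\,x_I.$$
For the integral over an interval $I_0$, only crossings inside $5I_0$ occur. So \eqref{pack} proves \eqref{test}.

There are times $r_1\le\dots\le r_n$ such that $a_i'=f(r_i)$ satisfies $|a_i'-a_i|\le2^{-k_0}$. Cut $[0,\|\omega\|]$ into at most $1+\|\omega\|/\ell$ intervals of length at most $\ell$, and group the indices accordingly. In each group, put $b_i=a_i'-a_{i_0}'$, where $i_0$ is its first member. Theorem \ref{scalarthm} gives $\nu(b)\lesssim\sqrt\ell$. Choose $\ell=\ell(\kappa)$ so that Proposition \ref{small} applies, and use Lemma \ref{block} once for each group.

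It follows that $\log C_2\le C(\kappa)(1+\NN(a))$ for every iterated space over finite uniform probability spaces with indices $a'$. Let $k_0\to\infty$, and then exhaust $Z(a)$ by such spaces.

Finally, \eqref{test} is invariant under time reversal. So the upper bound also holds for the reversed space. Together with the lower bound, this shows that $1+\NN$ changes by a bounded factor under reversal, which gives the last assertion.
\end{proof}

\begin{thm}\label{periodic}
There are absolute constants $c,C>0$ such that, for all $1<p,q,s<\infty$ and $n\ge1$, the spaces $X_n$ and the number $\delta$ of the introduction satisfy
$$e^{cn\delta}\le C_s(X_n)\le C(p,q,s)\,e^{Cn\delta}.$$
\end{thm}
\begin{proof}
Write $\{1/p,1/q\}=\{m+\Delta,m-\Delta\}$ with $\Delta\ge0$. By duality we may assume $m\le1/2$. Then $\delta$ is comparable to $\Delta^2/m$.

Suppose $\Delta\le m/8$. Interpolate with parameter $m$ between a space with constant index and the space with indices $\frac12\pm\Delta/m$. For the latter, $\omega=0$ gives $\NN\lesssim n\Delta^2/m^2$, and Theorem \ref{main} gives the upper bound. If $\Delta>m/8$, interpolate with parameter $2\Delta$ between a space with constant index in $(0,1)$ and the space with indices $0$ and $1$. The latter has dimension $4^n$, hence $C_2\le2^n$.

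By \cite[Theorem 3.10]{Qiu}, $C_s(X_n)\ge c(p,q)^n$, where $c(p,q)$ is the norm of $(f,g)\mapsto(\E f,g)$ on $L_p(\mu;\ell_q^2)$. This norm is also invariant under duality. Take $f=(e^t,e^{-t})$ and $g=(0,1)$, and let $G(t)=\log\|(f,g)\|$. Since $\E f\ge1$, we have $\log c(p,q)\ge G(0)-G(t)$. Now
$$G'(0)=\frac{1-2^{p/q-1}}{1+2^{p/q}},\qquad G''\le p+q.$$
For $1/2\le p/q\le2$ this gives $\log c(p,q)\ge G'(0)^2/(2p+2q)\gtrsim\Delta^2/m$. For other ratios, note that $\log c(p,q)$ is convex in $\Delta$ by interpolation and vanishes at $\Delta=0$. Comparing with $\Delta=m/3$, it is $\gtrsim m\ge\Delta^2/m$.
\end{proof}

\section{Infinite iterations and further remarks}\label{final}

\begin{thm}\label{criterion}
Let $1<p_i<\infty$, and let $\J_k$ be the crossings of $(1/p_i)$. The following are equivalent.
\begin{itemize}
\item[(i)] $Z[(p_i)]$ is UMD.
\item[(ii)] $X[(p_i)]$ is UMD.
\item[(iii)] $1<\inf p_i\le\sup p_i<\infty$, and there is a finite positive measure $\omega$ on $[1,\infty)$ such that
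$$\sum_{k\ge1}4^{-k}\sum_{I\in\J_k}\exp\big(-4^k\omega(I)\big)<\infty.$$
\end{itemize}
\end{thm}
\begin{proof}
The bounds on $p_i$ are necessary, because both spaces contain every $L_{p_i}$. The UMD constant of each inductive limit is the supremum of those of its finite stages. By weak$^*$ compactness, $\NN(a)=\sup_n\NN(a_1,\dots,a_n)$. Apply Theorem \ref{main}.
\end{proof}

The $\Phi$-variation of $(p_i)$ is $\sup\sum_j\Phi(|p_{i_{j+1}}-p_{i_j}|)$, over increasing sequences $(i_j)$. Put
$$\psi(x)=x^2\log\big(e+\log^+(1/x)\big).$$
This gauge is the counterpart of Taylor's gauge $x^2/\log\log(1/x)$ for Brownian paths \cite{T}.

\begin{cor}
Let $(p_i)$ lie in a compact subinterval of $(1,\infty)$, and let $Z$ be either of the two inductive limits.
\begin{itemize}
\item[(a)] If $Z$ is UMD, then $(p_i)$ has finite quadratic variation.
\item[(b)] If $(p_i)$ has finite $\psi$-variation, then $Z$ is UMD.
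\item[(c)] If $\Phi\ge0$, $\Phi(0)=0$ and $\Phi=o(\psi)$ at $0$, there is a sequence $p_i\to2$ of finite $\Phi$-variation for which $Z$ is not UMD. In particular, the converse of {\rm(a)} is false.
\item[(d)] If $\sum|p_i-p|^2<\infty$ for some $p$, then $Z$ is UMD. For $p_i=p+(-1)^i\epsilon_i$ with $\epsilon_i\ge0$, this condition is also necessary.
\end{itemize}
\end{cor}
\begin{proof}
We may work with $a_i=1/p_i$.

(a) An increment of size in $[3\cdot2^{-k},6\cdot2^{-k})$ spans some $I\in\J_k$, and $\omega(I)+4^{-k}e^{-4^k\omega(I)}\ge4^{-k}$. So the quadratic variation of $a$ is $\lesssim\NN(a)$.

(b) Since $\psi$ is doubling and $\psi(x)/x$ increases, $\alpha$ has finite $\psi$-variation. Let $\omega$ be a large multiple of the Stieltjes measure of its $\psi$-variation on $[1,t]$. Then $4^k\omega(I)\ge2\log(k+1)$ for $I\in\J_k$. In particular $4^{-k}\#\J_k\lesssim\|\omega\|$, and the series in Theorem \ref{criterion} is $\lesssim\|\omega\|\sum(k+1)^{-2}$.

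(c) Start with $2N$ steps alternating between $\frac12$ and $\frac12+2^{-L}$, beginning at $\frac12$. Replace each step $d$ by the four steps $\frac d2,-\frac d2,\frac d2,\frac d2$, and do this $L$ times. With $\nu=2N4^{-L}$, the resulting block has $4^k\nu$ crossings of level $k$ for $L\le k\le2L$. If $\omega$ gives it mass $w$, then by Jensen's inequality the block contributes at least $w+L\nu e^{-2w/\nu}\gtrsim\nu\log L$ to the expression defining $\NN$.

On the other hand, an increment $d$ inside the block spans $\gtrsim4^{2L}d^2$ of its $4^{2L}\nu$ steps. So its quadratic variation is $\lesssim\nu$. Its nonzero increments lie in $[2^{-2L},2^{-L}]$, so its $\Phi$-variation is $o(\nu\log L)$ as $L\to\infty$.

Concatenate such blocks, with $\nu\log L$ comparable to $1$ and $L$ increasing fast. The $\Phi$-variations of the blocks are summable. So are the terms coming from increments between blocks, since at most one starts in each block and it has size at most $2^{-L}$. But $\NN=\infty$. The same estimates apply to $(p_i)$, on replacing $\Phi$ by an increasing majorant that is $o(\psi)$ and changing its argument by a constant factor.

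(d) Put $e_i=\max(|a_i-1/p|,|a_{i+1}-1/p|)$. Every $I\in\J_k$ has an endpoint in some $[i,i+1]$ with $e_i\ge2^{-k-1}$. Such an interval contains $\lesssim2^ke_i$ crossing times of level $k$. Hence $\omega=0$ gives $\NN(a)\lesssim\sum e_i^2$. The last assertion follows from (a).
\end{proof}

\begin{rem}
Theorem \ref{periodic} determines the exponential growth rate of $C_s(X_n)$ only up to absolute factors. We do not know its exact value for any $p\ne q$ in $(1,\infty)$.
\end{rem}

\end{document}
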